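\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{On the failure of uniqueness for a piston\\ in a collisionless gas with smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A piston of finite mass that collides elastically with a collisionless gas feels a force that depends on its entire past motion. We prove that smooth data need not determine this motion. Two distinct solutions exist for an exactly Maxwellian gas and a time-independent external force arbitrarily close to a constant in $C^\infty$. Two also exist with no external force, for smooth initial data arbitrarily close to thermal equilibrium. The same holds for a disk in any dimension.
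\end{abstract}

\section{Introduction}

A basic microscopic model of friction, analyzed by Caprino, Marchioro and Pulvirenti \cite{CMP}, consists of a rigid body moving along an axis through an ideal gas. The molecules do not interact with each other, and they are reflected elastically by the body. The gas is treated as a continuum, and the body responds to the flux of momentum through its surface.

In one dimension the body is a piston of mass $M>0$, with position $X(t)$ and velocity $W(t)=X'(t)$. A molecule moves freely until it meets the piston, where its velocity $v$ changes to $2W(t)-v$. The density $f(t,x,v)$ of the gas is constant along these trajectories. Let $f^-(t,v)$ be its value for the molecules that arrive at the piston at time $t$ with velocity $v$. They come from the left if $v>W(t)$ and from the right if $v<W(t)$. In an external force field $E$, Newton's law reads
\begin{equation}\label{newton}
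MW'=E(X)+P,\qquad P(t)=2\int_\R (v-W(t))\,|v-W(t)|\,f^-(t,v)\,dv .
\end{equation}
We prescribe $X(0)=0$, $W(0)=V_0$ and $f(0,x,v)$. A \emph{solution} is a path $X$ with Lipschitz velocity that satisfies \eqref{newton} almost everywhere.

Suppose the initial density is a function $g(v)$ of velocity alone. If no molecule met the piston twice, $P$ would be the friction force $F(W)$, where
\begin{equation}\label{fric}
F(w)=2\int_\R (v-w)|v-w|\,g(v)\,dv,\qquad F'(w)<0,
\end{equation}
and \eqref{newton} would be an ordinary differential equation. But molecules whose velocity is close to that of the piston can return many times, and they give the force a memory.

Solutions near equilibrium were constructed in \cite{CMP} for a constant force, and in \cite{CCM} also for a harmonic one. Their uniqueness was left open; see also Chen and Strauss \cite{CS}. When the reflection is diffuse instead of elastic, Iatcenko and Sun \cite{IS} proved uniqueness in one dimension for every bounded $g$ with finite second moment and every Lipschitz force. They state that the elastic (specular) case remains open. The recent well-posedness theory for a piston in a Boltzmann gas \cite{CDL} also uses diffuse reflection. For a related elastic model, in which the piston has zero macroscopic mass, Chernov, Lebowitz and Sinai \cite{CLS} avoid the slow molecules by a velocity cutoff.

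We show here that uniqueness fails for elastic reflection, and that no amount of smoothness restores it. Throughout, $g$ is a positive Schwartz function, some derivative of which, of order at least one, is nonzero at $V_0$. A Maxwellian has this property for every $V_0$. We call two solutions \emph{instantly distinct} if they do not agree on any interval $[0,t]$ with $t>0$.

\begin{theorem}\label{T.force}
(Homogeneous gas, smooth force)
Let $V_0\ne0$. There exist $T>0$ and $\tilde E\in C_c^\infty(\R)$ such that \eqref{newton}, with
\[
E(x)=-F(V_0)+\tilde E(x),\qquad f(0,x,v)=g(v),
\]
has two instantly distinct solutions on $[0,T]$. The function $\tilde E$ can be taken arbitrarily small in any given $C^q$ norm.
\end{theorem}

Thus the theorem of \cite{IS} has no specular counterpart, even for a Maxwellian gas and a piston that starts at its terminal velocity. The external force is not essential.

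\begin{theorem}\label{T.free}
(No force, smooth data near equilibrium)
Suppose $F(V_0)=0$, as for a centered Maxwellian and $V_0=0$. There exist $T>0$ and $h\in C_c^\infty(\R^2)$ such that \eqref{newton}, with
\[
E=0,\qquad f(0,x,v)=g(v)+h(x,v)>0,
\]
has two instantly distinct solutions on $[0,T]$. The function $h$ can be taken arbitrarily small in any given $C^q$ norm.
\end{theorem}

The perturbations $\tilde E$ and $h$ are not analytic. We do not decide whether uniqueness holds for a Maxwellian gas and an exactly constant or harmonic force.

It is known that one particle bouncing on a wall under a smooth force can have several motions \cite{Sch,Per}, while analytic data give only one \cite{Bal}. This does not explain our results. For a given piston path, the ambiguous trajectories form a null set and exert no force.

Our method is to build an infinite chain of amplifiers whose operating times accumulate at $t=0$. In each one we steer two nearly equal solutions along a prescribed path. The piston stretches, cuts and stacks a small packet of gas by the baker's map, waits, and then undoes these operations. In the first solution the packet is restored. In the second, friction bends the path slightly during the wait, and the packet is restored with an exponentially magnified displacement. This is an echo, like those familiar in plasmas \cite{GOM}. A quick stroke of the piston then converts the displacement into a difference of velocities. The same stroke leaves a sharp front in the gas, which supplies the packet for the next amplifier. The steering can be done by the force $\tilde E$, or by fast molecules with density $h$.

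Section 2 collects elementary facts about solutions. The echo is constructed in section 3, and the theorems are proved in section 4. In section 5 we extend them to a disk in $\R^d$, as considered in \cite{CMP}.

\section{Trajectories and compactness}

We first consider a prescribed piston path. A molecule is called \emph{fresh} if it has not yet met the piston.

\begin{lemma}\label{L.traj}
Let $W$ be Lipschitz on $[0,T]$.
\begin{itemize}
\item[(a)] Almost every molecule has finitely many collisions, all with $v\ne W$. The flow preserves Lebesgue measure, and the corresponding measure on collisions is $|v-W(t)|\,dt\,dv$.
\item[(b)] If $|W|\le w$ on a time interval, then the speed of a molecule changes by at most $2w$ over that interval.
\item[(c)] A molecule arriving at time $t$ with velocity $v$ is fresh unless $v$ is the slope of a secant of $X$ ending at $t$, that is, $v=(X(t)-X(t'))/(t-t')$ for some $t'<t$.
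\end{itemize}
\end{lemma}

\begin{proof}
Part (c) is clear. For (b), consider a molecule on the right. Its successive velocities $v_0,v_1,\dots$ increase, and $|v_j+v_{j-1}|\le2w$. Hence $-2w-v_0\le v_1\le v_j\le 2w-v_0$ for all $j\ge1$.

The line of slope $v$ through $(t,X(t))$ has intercept $X(t)-tv$, and the Jacobian of $(t,v)\mapsto(X(t)-tv,v)$ has modulus $|v-W(t)|$. Reflection preserves this quantity. So both free flight and reflection preserve the measures in (a). The lines tangent to the graph of $X$ form the Lipschitz curve $(X-tW,W)$, which is null. By induction on the number of collisions, almost no molecule meets a tangency. By reversibility each collision state belongs to at most one molecule, so the molecules having a collision with $|v-W|<\delta$ have measure at most $T\delta^2$. A molecule with infinitely many collisions lies in this set for every $\delta$, because its velocities are monotone and bounded. The same argument applies backward in time.
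\end{proof}

In the next lemma $E=-F(V_0)+\tilde E$ and $f(0)=g+h$, where $\tilde E$ and $h$ are continuous, $|\tilde E|\le1$ and $|h|\le g/2$. We allow any initial velocity within $1/8$ of $V_0$.

\begin{lemma}\label{L.exist}
There is $T=T(M,g,V_0)>0$ such that every solution on an interval $[0,t_1]$, $0\le t_1<T$, has a continuation to $[0,T]$, and every such continuation satisfies $|W-V_0|\le1/4$. If a sequence of data converges locally uniformly, then any corresponding sequence of solutions has a subsequence converging in $C^1([0,T])$ to a solution for the limit data.
\end{lemma}

\begin{proof}
While $|W-V_0|\le1/4$, Lemma \ref{L.traj}(c) gives $|E+P|\le CM$, with $C$ depending only on $M$, $g$ and $V_0$. Put $T=1/(8C)$. By Lemma \ref{L.traj}(a),
\[
\int_0^tP\,dt'=\iint\big(v-\mathsf v(t;x,v)\big)f(0,x,v)\,dx\,dv,
\]
where $\mathsf v(t;x,v)$ is the velocity at time $t$ of the molecule starting at $(x,v)$. A trajectory with finitely many transversal collisions is stable under $C^1$ perturbations of $X$. The integrand is $O((1+|v|)g(v))$, and it vanishes unless $|x|=O(1+|v|)$. By dominated convergence, the integral is continuous in $X$ and in the data.

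Schauder's theorem, applied to the integrated form of \eqref{newton} on the set of extensions with $|W'|\le C$, now gives the continuation. The Arzel\`a--Ascoli theorem gives the last assertion.
\end{proof}

\section{An echo}

In this section the piston path is still prescribed, and we follow a small packet of molecules on its right.

Let $Z$ on $[0,1]$ be the function $\max(0,\,t-\frac14,\,2t-1)$, with its corners mollified at scale $1/20$. The \emph{reference molecule} has the path $\max(\frac14,\,2t-\frac34)$ and is hit once, at $t=\frac12$. At $t=0$ and again at $t=1$ it is at distance $\frac14$ from the piston and has the same velocity.

A \emph{bounce} is a path $Z(t)+\psi(t-\frac12)$, where $\psi$ is smooth, supported in $[-\frac1{10},\frac1{10}]$, and $|\psi'|\le\frac12$. Bounces are joined smoothly by adding affine functions, and each raises the velocity by $2$. Between bounces we describe a molecule by
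\[
z=(\xi,\eta)=\big(x-X(t)-\tfrac14,\ v-W(t)\big).
\]
Put $S^t(\xi,\eta)=(\xi+t\eta,\eta)$ and $S=S^1$. When $z$, $\psi(0)$ and $\psi'(0)$ are small, the reflection law shows that a bounce acts as $-S^{1/2}\Psi S^{1/2}$, where
\begin{equation}\label{Psi}
\Psi(\xi,\eta)=\big(\xi-2\psi(r)+2r\psi'(r),\ \eta-2\psi'(r)\big),\qquad \xi+\eta r=r+\psi(r).
\end{equation}
Here $\frac12+r$ is the time of the collision.

A \emph{block} is a finite sequence of bounces with $\psi(0)=\psi'(0)=0$. It defines a smooth area-preserving map near the fixed point $z=0$. We need blocks whose maps are linear to high order. The idea of prescribing a jet by changing the mirror at several reflection points is known for billiards; see \cite[Theorem 2]{Cal}.

\begin{lemma}\label{L.jet}
For every $L\in SL_2(\R)$ and every $p\ge1$ there is a block whose map is $Lz+O(|z|^{p+1})$.
\end{lemma}

\begin{proof}
If $\psi(r)=-cr^{p+1}/(2p+2)$ near $0$, then
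\begin{equation}\label{kick}
\Psi(\xi,\eta)=(\xi,\eta+c\xi^p)+O(|z|^{p+1}).
\end{equation}
Let $p=1$ and write $L_c(\xi,\eta)=(\xi,\eta+c\xi)$. After conjugation by $S^{1/2}$, the linear parts of these bounces are the matrices $-L_cS$. The matrix $H=-L_{-2}S$ has trace zero, so $H^{-1}=H^3$. The semigroup generated by the $-L_cS$ therefore contains $L_c=(-L_{c-2}S)H^{-1}$ and $HL_cH^{-1}$ for all $c$. These are two different unipotent one-parameter subgroups, since $H$ has no real eigenvector. Hence they generate $SL_2(\R)$.

Now let $p\ge2$ and assume the result for $p-1$. Take $p+2$ bounces with $\psi=0$, followed by a block of order $p-1$ for $L(-S)^{-p-2}$. The resulting map is $L(z+G(z))+O(|z|^{p+1})$, where $G$ is homogeneous of degree $p$. Preservation of area gives $\operatorname{div}G=0$.

Replace the $j$th of the first $p+2$ bounces by the one in \eqref{kick}, with coefficient $c_j$. This adds $\pm c_j\ell_j^{\,p}\,\nabla^\perp\ell_j$ to $G$, where $\ell_j=\xi+(j-\frac12)\eta$. By Vandermonde's determinant, the $\ell_j^{\,p+1}$ span the forms of degree $p+1$. So the $c_j$ can be chosen to cancel $G$.
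\end{proof}

Given $\eps>0$, the \emph{elementary maps} are $D$, $D^{-1}$, $\Lambda_c$ and $\Lambda_c'$ with $|c|\le\eps$, where
\[
D(\xi,\eta)=(2\xi,\eta/2),\quad \Lambda_c(\xi,\eta)=(\xi,\eta+c\sgn\xi),\quad \Lambda'_c(\xi,\eta)=(\xi+c\sgn\eta,\eta).
\]
The axis on which $\Lambda_c$ or $\Lambda'_c$ jumps is called its \emph{cut}.

\begin{lemma}\label{L.elem}
For each $p\ge4$ there is a constant $A_p$ with the following property. Let $\eps<1/A_p$ and let $\mathcal E$ be an elementary map. Then there is a path made of at most $A_p$ bounces, with derivatives of each order $q\le p$ bounded by $A_p\eps^{-2q}$, which realizes $\mathcal E$ in this sense. Suppose the piston differs from the path by a function $Y$ with $|Y''|\le\sigma\le\eps^2$. Then every molecule with $|z|\le\eps^{1/2}$, at distance at least $\eps^{3/2}$ from the cut if there is one, ends within $A_p(\sigma+\eps^{p/2})$ of $\mathcal Ez$.
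\end{lemma}

\begin{proof}
For $D^{\pm1}$ we use Lemma \ref{L.jet}. For $\Lambda_c$ take the bounce with $\psi(r)=-c|r|/2$, mollified at scale $\eps^2$ and cut off for $|r|\ge1/20$. If $z$ is small and $|\xi|\ge\eps^{3/2}/2$, then $r$ in \eqref{Psi} has the sign of $\xi$ and lies where $\psi$ is linear. So $\Psi=\Lambda_c$ exactly. We put a block for $S^{-1/2}$ before this bounce and a block for $-S^{-1/2}$ after it. Finally $\Lambda'_c=J\Lambda_{-c}J^{-1}$, where $J(\xi,\eta)=(-\eta,\xi)$. Only finitely many blocks are used, and they do not depend on $\eps$.

Since $z$ is measured from the actual piston, Galilean invariance lets us assume that $Y=Y'=0$ at the start of each bounce. The collisions have relative speed close to $1$. Near each of them the unperturbed acceleration is bounded in terms of $p$ alone; it is zero in the bounce with a corner. Hence $Y$ changes the collision time and the outgoing state by $O(\sigma)$. All errors are thus $O(\sigma+\eps^{p/2})$, with constants depending on $p$. For small $\eps$ they are less than $\eps^{3/2}/2$, as required at the cut.
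\end{proof}

We now fix a sequence of small parameters. Choose nondecreasing integers $p_k\ge4$ tending to infinity so slowly that $p_k\le\log k$ and $A_{p_k}\le\log k$ for large $k$. Put $\eps_k=\exp(-\sum_{i\le k}p_i^{-1/2})$. Then
\begin{equation}\label{eps}
\frac{\eps_{k+1}}{\eps_k}\to1,\qquad \eps_k=e^{-o(k)},\qquad k^q\eps_k\to0\ \text{ for all $q$},\qquad \eps_k^{p_k}\le e^{-k\sqrt{p_k}}.
\end{equation}
From here on $k$ is large and $\eps=\eps_k$. The symbols $O$ and $o$ refer to $k\to\infty$ and are uniform in all the choices we make.

\begin{prop}\label{P.echo}
Fix $C_0>1$, and let $e^{-C_0k}\le s\le e^{-k}$. There is a smooth path with the following properties. It is affine near its ends, starts at rest, ends with positive velocity, and lasts at most $3k^{10}$. Its speed is at most $k^2/2$, and its derivatives of each fixed order are at most $e^{o(k)}$.

Suppose the piston differs from this path by $Y$, where $|Y''|\le2s$. Then every molecule starting at $z\in(-\eps/2,\eps/2)^2$, outside a set of measure $o(\eps^2)$, ends at
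\[
z+(0,\delta\eps)+o(\eps),\qquad \delta=-\lambda\,\langle Y''\rangle/s .
\]
Here $\lambda\in[\frac18,\frac14]$, and $\langle Y''\rangle$ is the mean of $Y''$ over a certain subinterval.
\end{prop}

\begin{proof}
On the square $Q=(-\eps,\eps)^2$ the composition $B=D\Lambda'_{-\eps/2}\Lambda_\eps$ is the baker's map,
\[
B(\xi,\eta)=\big(2\xi-\eps\sgn\xi,\ \tfrac12(\eta+\eps\sgn\xi)\big).
\]
Choose $N=2^j$ in $[k^{10},2k^{10}]$, and then choose $n$ so that
\[
\lambda:=sN2^{n+j}/\eps\in[\tfrac18,\tfrac14].
\]
Then $1\le n=O(k)$. Using Lemma \ref{L.elem} with $p=p_k$, we realize the elementary factors of $D^jB^n$, wait for a time $N$ at constant velocity, and realize the factors of $B^{-n}D^{-j}$. There are $O(k\log k)$ bounces, so the path has the stated bounds. The mean $\langle Y''\rangle$ is taken over the wait. Note that $|\delta|\le\frac12$.

Let $z'=z+(0,\delta\eps)$, which lies in $Q$. Call $z$ good if the orbits of $z$ and $z'$ under the $3n$ factors of $B^n$ stay at distance at least $k^{-3}\eps$ from the axes. These orbits remain in $2Q$ and the factors preserve area. So the points that are not good have measure $O(nk^{-3}\eps^2)=o(\eps^2)$.

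The first component of $B$ does not depend on $\eta$. Therefore
\[
D^jB^nz'-D^jB^nz=(0,2^{-n-j}\delta\eps)=(0,-N\langle Y''\rangle),
\]
and the last entry is exactly the change of $\eta$ during the wait. We compare the molecule with the orbit of $z$ before the wait, and with the reversed orbit of $z'$ after it.

Suppose the hypotheses of Lemma \ref{L.elem} have held so far, and the molecule has been on the same side of each cut as the comparison orbit. Each elementary step multiplies the error by $I$, $D$ or $D^{-1}$, and by \eqref{eps} it adds at most $3s\log k$. Any product of consecutive factors has norm at most $2^{n+j}$. These contributions therefore total at most
\[
k^2s\,2^{n+j}\le k^2\eps/N\le k^{-8}\eps .
\]
There is one more error. When the wait begins, $\eta=O(\eps/N)$, because errors in $\eta$ have not yet been expanded. So the wait changes $\xi$ by $N\eta+O(N^2s)=O(\eps)$. This error is divided by $2^j=N$ before the next cut is met, and it is never expanded afterward.

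Thus the error is $O(k^{-8}\eps)$ at every cut and at the end. Moreover $|z|=O(N\eps)\le\eps^{1/2}$ between the steps and during the wait, so no collision occurs during the wait. For good points this justifies our supposition by induction, and the molecule ends at $z'+o(\eps)$.
\end{proof}

\section{Amplification and non-uniqueness}

We prove Theorems \ref{T.force} and \ref{T.free} together. Pass to the frame moving with velocity $V_0$, and write $g(v)$ for $g(V_0+v)$ and $F(w)$ for $F(V_0+w)-F(V_0)$. Then
\[
F(0)=0>F'(0),\qquad g(v)-g(0)=c_*v^m+O(v^{m+1})
\]
for some $m\ge1$ and $c_*\ne0$. We refer to this as the fixed frame.

The function $h$ will be supported where $x\le0$ and $1\le v\le2$. Since $|W|\le\frac14$, molecules starting there collide at most once. From now on let $f$ denote the density transported from $g$ alone. Then \eqref{newton} becomes
\begin{equation}\label{main}
MW'=F(W)+\Phi(t,X,W)+2\int(v-W)|v-W|\,(f^-(t,v)-g(v))\,dv,
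\end{equation}
where, in the two theorems respectively,
\[
\Phi(t,x,w)=\tilde E(V_0t+x)\qquad\text{or}\qquad\Phi(t,x,w)=2\int(v-w)^2h(x-vt,v)\,dv .
\]

The steering is done as follows. Let $\bar X$ be a smooth path with small velocity on some time interval, starting at the current position of a solution. We call it a \emph{plan} if $\varphi=M\bar X''-F(\bar X')$ vanishes near the ends of the interval. Fix $\zeta\in C_c^\infty(1,2)$ with integral $1$. The \emph{control} of the plan is defined by
\begin{equation}\label{control}
\tilde E(V_0t+\bar X(t))=\varphi(t)\qquad\text{or}\qquad h(\bar X(t)-vt,v)=\frac{\varphi(t)\zeta(v)}{2(v-\bar X'(t))^2},
\end{equation}
and is zero elsewhere. It is smooth, and $\Phi(t,\bar X,\bar X')=\varphi(t)$. We shall add up the controls of successive plans.

At \emph{level} $k$ we measure velocity in units $\alpha$, time in units $\tau$, and length in units $\alpha\tau$, where
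\[
\alpha=100^{-k},\qquad\tau=k^{-20}.
\]
We also put
\[
b=\eps^{-3},\qquad\theta=b^{-10},\qquad K=k^4,\qquad\Gamma=|c_*|(\alpha b)^m,
\]
and attach the subscript $k$ when it is needed. In these units let $u=(f-g(0))/\Gamma$, and let $u_0(v)$ be its value for fresh molecules. For $|v|\le10b$ we have
\begin{equation}\label{u0}
u_0(v)=\pm(v/b)^m(1+o(1)),\qquad u_0'(v)=O(1/b).
\end{equation}
The last term of \eqref{main} contributes the acceleration $\mu R$, where
\[
R(t)=2\int(v-W)|v-W|\,(u^-(t,v)-u_0(v))\,dv,\qquad\mu=\frac{\tau\alpha^2\Gamma}M .
\]
The friction coefficient is $\kappa=-\tau F'(0)/M$. By \eqref{eps}, $b$ exceeds every power of $k$, while $\alpha$ and $\mu$ are smaller than every power of $1/b$. Also
\begin{equation}\label{ratios}
\frac{\tau_{k-1}}{\tau_k}\to1,\qquad\frac{b_{k-1}}{b_k}\to1,\qquad\frac{\Gamma_{k-1}}{\Gamma_k}\to100^m,\qquad\frac{\mu_{k-1}}{\mu_k}\to100^{m+2}.
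\end{equation}

Consider two solutions $X_1$, $X_2$ of \eqref{main} with the same controls, defined up to a time $t_k\le k^{-8}$ by which these controls have finished acting. Let $u_1$, $u_2$ be the corresponding densities, and put $\beta=50^{-m}$. We say that the pair is \emph{$k$-ready} if the following hold in the units of level $k$, with the origin moved to $(t_k,X_1(t_k))$.
\begin{itemize}
\item[(i)] $\mu\eps^{-1/2}\le|W_2(0)-W_1(0)|\le\mu b^4$, \ $|W_1(0)|\le\mu b^4$, \ and $|X_2(0)|\le\mu b^5$.
\item[(ii)] For $i=1,2$ and all earlier times, $|W_i(t)|\le b/50$ and $|X_i(t)-X_i(0)|\le k^3|t|$.
\item[(iii)] There are $a\in[1,k^2]$ and two intervals $I_+$, $I_-$, of length $\beta/5$ and at distance $4\beta/5$, such that, possibly after reversing the $x$-axis,
\[
u_i(0,a+\xi,1+\eta)\in I_\pm\qquad(i=1,2)
\]
for almost all $(\xi,\eta)$ with $|\xi|,|\eta|\le2\eps$ and $\pm(\xi-3\eta)\ge\eps^2$.
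\end{itemize}
Condition (i) provides a signal, and (iii) provides a front in the gas.

\begin{prop}\label{P.step}
Let $k$ be sufficiently large, and let a pair be $k$-ready at time $t_k$. Then one can add a control, acting only between $t_k$ and a time $t_{k-1}\le t_k+k^{-9}$, and continue the solutions so that they are $(k-1)$-ready at $t_{k-1}$. For each $q$, the $C^q$ norm of this control in the original units is at most $\alpha_ke^{o(k)}$.
\end{prop}

The proof occupies the next three lemmas and the argument that follows them. We assume that (iii) holds as written; the other case is its mirror image. Fix a smooth $\chi\colon[0,1]\to[0,1]$ that equals $1$ on $[0,\frac12]$ and vanishes near $1$. In the units of level $k$, the plan has four parts.

\emph{Approach.} On $[0,1]$ let $\bar X=\chi X^0$, where $X^0$ starts with the position and velocity of $X_1$ and moves under the force $F$ alone. On $[1,2]$ let $\bar X=(1-\chi(t-1))(a+t-\frac14)$. The molecule on the line $a+t$ is not touched, and at $t=2$ it is the reference molecule of section 3.

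\emph{Echo.} Follow the path of Proposition \ref{P.echo}, in the frame of this molecule, with
\[
s=\kappa\,|W_2(0)-W_1(0)|.
\]
By (i), $s$ is admissible for some $C_0$ depending only on $m$.

\emph{Stroke.} Choose a new Galilean frame and time origin, called the \emph{stroke coordinates}, in which the echo ends at $t=-3$ and the reference molecule then follows $x=-1-t$. This frame has a velocity $w_0\in[0,k^2]$. On $[-3,-2]$ let $\bar X=\chi(t+3)(-t-\frac54)$, which stays at least $\frac14$ from that molecule. On $[-2,1]$ let $\bar X$ be the polygon
\begin{equation}\label{poly}
\Pi(t)=\nu\rho\,(\rho-|t+1|)_++\min(bt_+,1),\qquad\rho=\eps/100,
\end{equation}
mollified at scale $\theta$. The second term is the stroke itself. The first is a small optional bump, and $\nu\in\{0,1\}$ will be chosen at the end.

\emph{Stop.} On $[1,2]$ brake monotonically to rest in the fixed frame. Remain at rest until $t=3\tau_{k-1}/\tau_k$. This moment is $t_{k-1}$.

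The plan lasts at most $4k^{10}$, which is less than $k^{-9}$ in the original units. So $t_{k-1}\le(k-1)^{-8}$. In the original units its derivatives of each fixed positive order are at most $\alpha e^{o(k)}$, and by \eqref{control} so are the norms of its control.

We continue both solutions by Lemma \ref{L.exist}, and put $Y_i=X_i-\bar X$. The next lemma shows that $Y_i$ is very small. Since $\varphi$ vanishes for half a time unit at each end of the plan, and the arguments of $\tilde E$ and $h$ in $\Phi$ are strictly monotone along the solutions, the new control acts only between $t_k$ and $t_{k-1}$. For the same reason the controls for $\nu=0$ and $\nu=1$ act identically until stroke time $-2$. We use the same continuations for both values of $\nu$ up to that time.

\begin{lemma}\label{L.dev}
Throughout the plan we have $|u_i|\le C$ for $|v|\le3b$, $|R_i|\le Cb^3$, and
\begin{equation}\label{Y}
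|Y_i|\le2\mu b^5,\qquad|Y_i'|\le2\mu b^4,\qquad Y_i''+\kappa Y_i'=\mu\,(R_i+o(1)).
\end{equation}
Outside the stroke times $-\theta<t<1$, all secants of $X_i$ ending at the current time have slope at most $k^3+2$ in modulus in the fixed frame, and $|R_i|\le CK^3$. During the echo,
\begin{equation}\label{signal}
Y_1''=o(s),\qquad Y_2''=\pm s\,(1+o(1)),
\end{equation}
with a constant sign.
\end{lemma}

\begin{proof}
As long as the two inequalities in \eqref{Y} hold, we have $|W_i|\le\frac32b$. Then Lemma \ref{L.traj} and \eqref{u0} give the bounds on $u_i$ and $R_i$. Subtract the equation of the plan from \eqref{main}. The difference of the friction terms is $-\kappa Y_i'+O(\alpha b|Y_i'|)$. The difference of the control terms is at most $\alpha e^{o(k)}(|Y_i|+|Y_i'|)$. Both remainders are $o(\mu)$, which gives the equation in \eqref{Y}. Integrating it and using (i), we find
\[
|Y_i'|\le\mu b^4+Ck^{10}\mu b^3,\qquad|Y_i|\le\mu b^5+Ck^{10}\mu b^4 .
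\]
So the inequalities persist.

The bound on secants follows from (ii), since apart from the stroke the plan has speed $O(k^2)$, and the stroke adds a displacement of $1$. Lemma \ref{L.traj}(c) then gives $|R_i|\le CK^3$.

Finally, measure time from the start of the plan. Until the end of the echo,
\[
Y_i''(t)=-\kappa e^{-\kappa t}Y_i'(0)+O(\mu K^3),\qquad\kappa t=O(k^{-10}).
\]
Here $Y_1'(0)=0$ and $\kappa|Y_2'(0)|=s\ge\kappa\mu\eps^{-1/2}$. By \eqref{eps}, $\mu K^3=o(s)$, and \eqref{signal} follows.
\end{proof}

In the next two lemmas we use the stroke coordinates, and $u_0$ denotes the fresh value in this frame. Secants ending at a time $t\le-\theta$ have slope less than $K/2$ in modulus. The force during the stroke measures the quantity
\[
U_i=\int_{-K}^K\int_0^1u_i(-\theta,x,v)\,dx\,dv .
\]

\begin{lemma}\label{L.stroke}
There is a number $R_*$, independent of $i$ and $\nu$, such that
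\[
\int_{-\theta}^1e^{\kappa t}R_i(t)\,dt=R_*-2b\,U_i+O(K^3).
\]
\end{lemma}

\begin{proof}
We omit the index $i$. On $[-\frac12,1]$ we have $X=\Pi+O(b\theta)$ and $-\theta\le W\le b+\theta$. At distance more than $\theta$ from the times $0$ and $1/b$, both $X-\Pi$ and $W-\Pi'$ are at most $\theta$ in modulus. Since $b^3\sqrt\theta=o(1)$, we may discard the times within $\sqrt\theta$ of $0$ and $1/b$. We now trace the arriving molecules backward. Those with $v<-K$ or $v>b+\theta$ are fresh by Lemma \ref{L.traj}(c), and do not contribute to $R$.

First let $\sqrt\theta<t<1/b-\sqrt\theta$. The range $|v-b|\le1$ contributes $O(1)$ to $R$. If $K<v<b-1$, the molecule was at $(b-v)t+O(b\theta)\ge\sqrt\theta/2$ at time $0$. It therefore left the nearly resting piston at the time $t-bt/v+O(b\theta)$, which lies in $(-\frac12,-\theta)$. Before that it had velocity $-v+O(\theta)$ and was fresh. Thus
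\begin{equation}\label{fast1}
u^-(t,v)=u_0(-v)+O(\theta).
\end{equation}
If $|v|\le K$, the molecule has had no collision since time $-\theta$, when it was at $x=X(t)-v(t+\theta)$. We change variables by $dx=(W-v)\,dt$. The range of $x$ differs from $(0,1)$ by a length $O(K/b)$, and $e^{\kappa t}(W-v)=b+O(K)$. So these molecules contribute
\[
-2\iint e^{\kappa t}(W-v)^2u^-\,dt\,dv=-2b\,U+O(K^2).
\]

Next let $1/b+\sqrt\theta<t<1$. The range $|v|\le K$ contributes $O(K^3)$ to $R$, and the range $|vt-1|\le\sqrt\theta$ contributes $O(b^3\sqrt\theta)$. For other $v>K$, the line on which the molecule arrives passes through $1-vt+O(\theta)$ at time $0$. If $vt>1+\sqrt\theta$, this line lies to the left of the piston on $[-\theta,t)$. By the bound on secants it does so at all earlier times, and the molecule is fresh. If $vt<1-\sqrt\theta$, the molecule left the piston at the time $(1-vt)/(b-v)+O(\sqrt\theta)$. This time lies in $(\theta,1/b-\theta)$, because the line is to the right of the piston at time $\theta$ and to its left from time $1/b-\theta$ on. Before that the molecule had velocity $2b-v+O(\theta)>b+\theta$ and was fresh. Thus
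\begin{equation}\label{fast2}
u^-(t,v)=u_0(2b-v)+O(\theta).
\end{equation}
The main terms in \eqref{fast1} and \eqref{fast2}, and their ranges of $(t,v)$, do not depend on $i$ or $\nu$. Their contribution is $R_*$.
\end{proof}

We do not know $U_i$, since most of the slow gas has been stirred in an uncontrolled way. But we can compute the effect of the bump. Write $U_i^\nu$ to show the dependence on $\nu$.

\begin{lemma}\label{L.bump}
We have $\big|(U_2^1-U_1^1)-(U_2^0-U_1^0)\big|\ge\beta\rho^2$.
\end{lemma}

\begin{proof}
Label each molecule by the line $x=\xi+(\eta-1)(t+1)$ on which it moves at time $-2$, and regard $u_i$ as a function of the label. This function does not depend on $\nu$. Then $U_i^\nu$ is its integral over the labels of the molecules that lie in $(0,1)\times(-K,K)$ at time $-\theta$. We determine how this set depends on $\nu$, up to measure $o(\eps^2)$.

On $[-2,-\theta]$ we have $|W_i|\le2\rho$ and $|X_i|\le2\rho^2$. Only molecules on the right with speed at most $K+1$ matter. One with speed at most $\frac13$ that touches the piston for some $\nu$ ends in $x<1$ for both $\nu$, by Lemma \ref{L.traj}(b). A faster one collides at most once. If it misses the interval of the bump, its final states for the two values of $\nu$ agree to $O(\theta)$, except on a negligible set of labels that collide near the final time. Such molecules change the set by measure $O(K^2\theta)$.

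A molecule that collides at a time $t_c=-1+O(\eps)$ ends at
\[
x=1-\xi-\eta+2W_i(t_c)+O(\eps^2),\qquad\text{where }\ \xi=(1-\eta)(t_c+1)+O(\eps^2).
\]
Whether $x<1$ can depend on $\nu$ only if $\eta=O(\eps)$, and then $t_c+1=\xi+O(\eps^2)$. Outside a set of measure $O(\eps^3)$, $W_i(t_c)$ is within $\theta$ of $-\nu\rho\sgn\xi$ if $|\xi|<\rho$, and within $\theta$ of $0$ otherwise. So the bump adds the parallelogram
\[
\Delta_+=\{0<\xi<\rho,\ -2\rho<\xi+\eta<0\}
\]
and removes $\Delta_-=-\Delta_+$. Each has area $2\rho^2$, and
\begin{equation}\label{diffU}
U_i^1-U_i^0=\int_{\Delta_+}u_i-\int_{\Delta_-}u_i+o(\eps^2).
\end{equation}

Now we locate the front. By \eqref{signal}, Proposition \ref{P.echo} applies to both solutions, with shifts
\[
\delta_1=o(1),\qquad\tfrac19\le|\delta_2|\le\tfrac13 .
\]
Since the flow is injective and preserves area, the molecules described there fill the square $(-\eps/10,\eps/10)^2$ at the end of the echo, up to measure $o(\eps^2)$. This square contains the molecules with labels in $\Delta_\pm$.

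The expression $\xi-3\eta$ in (iii) becomes $\xi-5\eta$ after the two time units of the approach. It becomes $\xi-5\eta+5\delta_i\eps+o(\eps)$ after the echo, and
\[
\xi-7\eta+5\delta_i\eps+o(\eps)
\]
in terms of the labels. Outside a set of measure $o(\eps^2)$, its sign decides whether $u_i$ lies in $I_+$ or $I_-$. On $\Delta_\pm$ we have $0<\pm(\xi-7\eta)\le22\rho<\eps/4$. So $u_1$ lies in $I_+$ on $\Delta_+$ and in $I_-$ on $\Delta_-$, while $u_2$ lies in the same interval on both. By \eqref{diffU},
\[
|U_1^1-U_1^0|\ge\tfrac85\beta\rho^2-o(\eps^2),\qquad|U_2^1-U_2^0|\le\tfrac25\beta\rho^2+o(\eps^2),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.step}]
It remains to choose $\nu$ and verify (i)--(iii) at level $k-1$. Let $t_*$ be the final time in the stroke coordinates. By Lemmas \ref{L.dev} and \ref{L.stroke},
\[
e^{\kappa t_*}(W_2-W_1)(t_*)=e^{-2\kappa}(W_2-W_1)(-2)-2\mu b\,(U_2^\nu-U_1^\nu)+O(\mu K^3).
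\]
The first term on the right does not depend on $\nu$. We have $b\rho^2=10^{-4}/\eps$, which is much larger than $K^3$. So Lemma \ref{L.bump} shows that for at least one $\nu$,
\[
|W_2-W_1|(t_*)\ge c\,\mu/\eps,
\]
with $c>0$ independent of $k$. We choose this $\nu$. By \eqref{ratios}, the lower bound in (i) follows at level $k-1$. The upper bounds follow from \eqref{Y} and \eqref{ratios}, since the plan ends at rest.

In the new units velocities are divided by $100$. So (ii) follows from $|W_i|\le\frac32b$ and the bound on secants in Lemma \ref{L.dev}.

For (iii), take the line through the origin of the stroke coordinates that has velocity $-100$ in the fixed frame. In the new units it has velocity $-1$, and it passed through that origin three time units before $t_{k-1}$. At time $t_{k-1}$ it lies to the left of the piston, at a distance $a\in[3,(k-1)^2]$. Reverse the axis and consider a molecule as in (iii). Then $\xi-3\eta$ is the offset of its line from that origin. So in the stroke coordinates its line passes at time $0$ through a point $x_0$ with $\eps^2\le|x_0|\le C\eps$, and $x_0$ has the opposite sign to $\xi-3\eta$. Its velocity $v$ is $O(k^2)$.

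If $x_0>0$, the molecule last met the piston during the stroke, at a time in $(\theta,1/b-\theta)$. Before that it had velocity $2b-v+o(1)$ and was fresh. By \eqref{u0}, $u_i=\pm2^m+o(1)$, with one fixed sign.

If $x_0<0$, the molecule has had no collision since time $-\theta$. Until then $|W_i|\le b/50$ in the fixed frame. By Lemma \ref{L.traj}(b) its initial speed was at most $b/25+O(k^2)$, so $|u_i|\le20^{-m}$.

In the new units $u_i$ is divided by $100^m(1+o(1))$. Hence (iii) holds with intervals centered at $\pm\beta$ and at $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T.force} and \ref{T.free}]
Let $l$ be large, and use the units of level $l$. Start two solutions at $X=0$, with velocities $0$ and $\mu b^4$ in the fixed frame. Use the plan above from stroke time $-1$ onward, with $\nu=0$ and $w_0=0$, so that it consists of rest, one stroke, and rest. The proof of \eqref{Y} applies. Since $|R_i|\le Cb^3$, it shows that the final velocities differ by at least $\mu b^4/2$. The other conditions are verified exactly as above. So this pair is $(l-1)$-ready.

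Fix a large $k_0$ with $k_0^{-8}<T$. Apply Proposition \ref{P.step} for $k=l-1,\dots,k_0+1$, and continue the solutions to $[0,T]$. We obtain solutions $X_1^l$, $X_2^l$ with a common total control. Its support lies in a fixed compact set, and for every $q$ its $C^q$ norm is at most
\[
\sum_{k>k_0}100^{-k}e^{o(k)} .
\]
This bound is finite and independent of $l$. For a given $q$ it is as small as we wish if $k_0$ is large. In particular $|\tilde E|\le1$ and $|h|\le g/2$, as Lemma \ref{L.exist} requires. By (i), in the original units,
\begin{equation}\label{sep}
\max_{0\le t\le k^{-8}}|W_2^l(t)-W_1^l(t)|\ge\alpha_k\mu_k\qquad\text{for }k_0\le k<l .
\end{equation}

Let $l\to\infty$. The initial velocities tend to $0$ in the fixed frame. Along a subsequence the controls converge in $C^\infty$, and by Lemma \ref{L.exist} the solutions converge in $C^1$. The two limits are solutions with the same data. They satisfy \eqref{sep} for every $k\ge k_0$, so they are instantly distinct.
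\end{proof}

\section{A disk in higher dimensions}

Now let the body be a thin disk in $\R^d$, $d\ge2$, which moves along its axis. Its cross-section is a ball $\Sigma\subset\R^{d-1}$. We keep the letters $x$, $v$ for the axial variables. Collisions do not change the transverse velocity $v_\perp$. The initial density is multiplied by a Gaussian $g_\perp(v_\perp)$, normalized so that $|\Sigma|\int g_\perp=1$. The force is the expression $P$ in \eqref{newton}, integrated over $\Sigma$ and over $v_\perp$.

\begin{theorem}\label{T.disk}
Theorems \ref{T.force} and \ref{T.free} hold for the disk, with initial densities $g\,g_\perp$ and $(g+h)\,g_\perp$ respectively.
\end{theorem}

\begin{proof}
Label the transverse motions $y+tv_\perp$ by $\omega=(y,v_\perp)$, with measure $d\omega=g_\perp\,dy\,dv_\perp$. The times $t\ge0$ at which $y+tv_\perp\in\Sigma$ form an interval $\mathcal T_\omega$, with left endpoint $r_\omega$. For each $t$ the set $\{\omega:t\in\mathcal T_\omega\}$ has measure $1$. The labels for which $\mathcal T_\omega$ has an endpoint in a given subinterval of $(0,\infty)$ have measure at most a constant times its length.

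Molecules with label $\omega$ move freely until $r_\omega$, behave like the one-dimensional gas during $\mathcal T_\omega$, and never return. So the force at time $t$ is an average of one-dimensional forces, each for a gas that is fresh at time $r_\omega$. Lemma \ref{L.exist} and equation \eqref{main} therefore remain valid, with the same $F$ and $\Phi$. So does Lemma \ref{L.dev}, because its bounds on $u_i$ and $R_i$ hold for each $\omega$. We impose condition (iii) only on the gas with $r_\omega=0$, for which it is propagated as before.

Let $\Omega$ be the set of labels for which $\mathcal T_\omega$ contains the stroke times $[-2,1/b]$. We claim that Lemma \ref{L.stroke} holds with $U_i$ replaced by $\int_\Omega U_i(\omega)\,d\omega$.

The molecules in \eqref{fast1} and \eqref{fast2} have had just one earlier collision, at a time $t'$ that is independent of $i$ and $\nu$ up to $O(\sqrt\theta)$. Their contribution is now weighted by the measure of $\{\omega:t',t\in\mathcal T_\omega\}$, which is Lipschitz in $t'$. This changes $R_*$ and adds an error $O(b^3\sqrt\theta)$.

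For the slow molecules met during the stroke, there are two kinds of labels outside $\Omega$. Those with an endpoint of $\mathcal T_\omega$ in $[-\theta,1/b]$ have measure $O(1/b)$ and contribute $O(K)$. The others have $-2<r_\omega<-\theta$ in stroke time. For them Lemma \ref{L.traj}(b) and \eqref{u0} give $u_i=O(K/b)$, so they contribute $O(K^2)$. This proves the claim.

Formula \eqref{diffU} holds for each $\omega\in\Omega$, and shows that $U_i^1(\omega)-U_i^0(\omega)=O(\eps^2)$. Since $t_{k-1}\to0$, the set $\Omega$ has measure $1-o(1)$, and all of it except measure $o(1)$ consists of labels present from the initial time. Lemma \ref{L.bump} applies to these. So it holds for the integrals over $\Omega$, with $\beta\rho^2/2$ in place of $\beta\rho^2$. The rest of section 4 is unchanged.
\end{proof}

\end{document}
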